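\documentclass[11pt]{amsart}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\pagestyle{plain}
\title{A short presentation of a group normally generated by $\SL_\infty(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Rigidity theory has produced a long list of spaces on which $\SL_n(\Z)$ acts only trivially once $n$ is large. Contractible manifolds, for instance, are on this list by a theorem of Bridson and Vogtmann~\cite{BV}. The union $\SL_\infty(\Z)$ of the groups $\SL_n(\Z)$ inherits all these restrictions, but it is not finitely generated. In 2008 Chatterji and Kassabov~\cite{CK} transferred them to an explicit finitely presented group, in which $\SL_\infty(\Z)$ embeds with full normal closure. This note gives a short proof of their theorem, with every relation written down.

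\begin{ithm}\label{main}
The group $\Gamma$ of Definition~\ref{Gamma}, which has five generators and sixteen relations, contains $\SL_\infty(\Z)$ and is normally generated by the elementary matrix $e_{12}\in\SL_\infty(\Z)$.
\end{ithm}

The applications in~\cite{CK} use only the normal generation by $\SL_\infty(\Z)$, so they hold for this group too. Here is one of them. The first infinite finitely presented group with this property is due to Arzhantseva et al.~\cite{ABJLMS}.

\begin{icor}\label{manifolds}
Every action of $\Gamma$ by homeomorphisms on a finite dimensional contractible manifold is trivial.
\end{icor}

The proof in~\cite{CK} builds a finitely presented ring from a Thompson group and applies the theorem of Krsti\'c and McCool~\cite{KM} to a Steinberg group over that ring. It then locates $\SL_\infty(\Z)$ in a quotient, using $K_2(\Z)$, and amalgamates two copies of this quotient. The sequel~\cite{CK2} obtains property~(T) as well, which is not addressed here, but it starts from either~\cite{CK} or Higman's embedding theorem. The proof below needs no auxiliary ring, no Thompson group and no finite presentability theorem for an ambient group. It quotes only the classical presentations of the symmetric groups and of $\SL_n(\Z)$ (the second is the computation of $K_2$ also used in~\cite{CK}), and the fact that the factors of an amalgamated product embed in it.

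The ingredients have the following sources. Our two shifts generate Houghton's group $H_3$~\cite{Ho}, and the relations we impose on them are a variant of Johnson's presentation of that group~\cite{Jo}, see also~\cite{Lee}. Hill, Kwak, Udall and West~\cite{HKUW} used such shifts to present a group containing $\Aut(F_n)$ for every $n$. Theirs is the closest earlier construction, and our first twelve relations are a linear analogue of it. Lemma~\ref{commute}, which reduces infinitely many commutation relations to four, uses a device familiar from the finite presentation of Thompson's group~$F$. Forcing normal generation by amalgams goes back to the Adian--Rabin construction~\cite{Ra}, and amalgamating over $\Z^2$ for this purpose is an idea of~\cite{CK}.

Section~\ref{classical} recalls the two classical presentations. Section~\ref{group} defines $\Gamma$ and maps $\SL_\infty(\Z)$ to it. Section~\ref{rays} realizes the relations in a concrete group, and Section~\ref{proofs} concludes.

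\section{Two classical presentations}\label{classical}

We write ${}^g h=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$, and permutations act on the left. Let $\Sym_\infty$ be the group of finitely supported permutations of $\{1,2,\dots\}$, and let $\sigma_i=(i\ \,i+1)$. For $i\neq j$, let $e_{ij}$ be the elementary matrix with $(i,j)$-entry equal to $1$. The references below treat each finite rank $n\geq 3$, and the statements follow by taking the union over $n$.

\begin{thm}[Moore~\cite{Mo}]\label{moore}
The group $\Sym_\infty$ is presented by the generators $\sigma_i$, $i\geq 1$, and the relations
\[
\sigma_i^2=(\sigma_i\sigma_{i+1})^3=1,\qquad [\sigma_i,\sigma_j]=1\quad (j\geq i+2).
\]
\end{thm}

\begin{thm}[see Milnor~{\cite[Corollary 10.3]{Mi}}]\label{milnor}
The group $\SL_\infty(\Z)$ is presented by the generators $e_{ij}$, the relation $(e_{12}e_{21}^{-1}e_{12})^4=1$, and the relations
\[
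[e_{ij},e_{ik}]=[e_{ij},e_{kj}]=[e_{ij},e_{kl}]=1,\qquad [e_{ij},e_{jk}]=e_{ik}
\]
for all pairwise distinct $i,j,k,l\geq 1$.
\end{thm}

\section{The group $\Gamma$}\label{group}

We use the following abbreviations for words in the letters $x,s,t$:
\begin{gather*}
a_i=t^{i-3}\,[t,s]\,t^{3-i}\quad(i\geq 1),\qquad u=a_2a_1t,\\
x_{12}=x,\qquad x_{21}={}^{a_1}x,\qquad x_{13}={}^{a_2}x,\\
x_{23}={}^{a_1a_2}x,\qquad x_{32}={}^{a_2a_1a_2}x,\qquad x_{34}={}^{a_2a_1a_3a_2}x.
\end{gather*}
The word $a_i$ will play the role of $\sigma_i$, and $x_{ij}$ that of $e_{ij}$.

\begin{defi}\label{Gamma}
Let $\Gamma$ be the group with generators $x,s,t,y,z$ and relations
\begin{gather}
a_1^2=(a_1a_2)^3=1,\qquad {}^s a_3=a_4,\label{R1}\\
[a_1,s]=[a_1,a_3]=[x,s]=[x,a_3]=1,\label{R2}\\
\begin{gathered}
{[x_{12},x_{13}]}=[x_{12},x_{32}]=[x_{12},x_{34}]=1,\\
{[x_{12},x_{23}]}=x_{13},\qquad (x_{12}x_{21}^{-1}x_{12})^4=1,
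\end{gathered}\label{R3}\\
xyx=yxy,\qquad sys=ysy,\qquad xzx=zxz,\qquad uzu=zuz.\label{R4}
\end{gather}
\end{defi}

\begin{lemma}\label{commute}
In $\Gamma$, both $a_1$ and $x$ commute with $a_j$ for every $j\geq 3$.
\end{lemma}

\begin{proof}
Let $H=\langle s,a_3\rangle$. We have ${}^t s=a_3s$ by the definition of $a_3$, and ${}^t a_3=a_4={}^s a_3$ by~\eqref{R1}. Hence $tHt^{-1}\subseteq H$, and by induction $a_j\in H$ for all $j\geq 3$. By~\eqref{R2}, both $a_1$ and $x$ centralize $H$.
\end{proof}

\begin{lemma}\label{maps}
There are homomorphisms $\psi:\Sym_\infty\to\Gamma$ and $\phi:\SL_\infty(\Z)\to\Gamma$ such that $\psi(\sigma_i)=a_i$ for all $i$, and
\[
\phi(e_{\pi(1)\pi(2)})={}^{\psi(\pi)}x\qquad\text{for all }\pi\in\Sym_\infty.
\]
\end{lemma}

\begin{proof}
By~\eqref{R1} and Lemma~\ref{commute} we have $a_1^2=(a_1a_2)^3=[a_1,a_j]=1$ for $j\geq 3$. Conjugating by powers of $t$ gives all the relations of Theorem~\ref{moore}, so $\psi$ exists.

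The pointwise stabilizer of $\{1,2\}$ in $\Sym_\infty$ is generated by the $\sigma_j$ with $j\geq 3$, so its image under $\psi$ centralizes $x$ by Lemma~\ref{commute}. Therefore ${}^{\psi(\pi)}x$ depends only on $i=\pi(1)$ and $j=\pi(2)$. Call this element $x_{ij}$. The notation agrees with the six abbreviations above, and
\[
{}^{\psi(\pi)}x_{ij}=x_{\pi(i)\pi(j)}\qquad\text{for all }\pi\in\Sym_\infty.
\]
Any four distinct indices are the images of $1,2,3,4$ under some $\pi$. So the conjugates of the relations~\eqref{R3} by the elements $\psi(\pi)$ include all the relations of Theorem~\ref{milnor}, and $e_{ij}\mapsto x_{ij}$ defines $\phi$.
\end{proof}

\section{Three rays and two amalgams}\label{rays}

To see that $\phi$ is injective we need a group in which the relations hold. Let $M$ be the free abelian group with basis $(v_\omega)$ indexed by the set $\Omega=\Z\sqcup\{r_1,r_2,\dots\}$, a union of three rays. Permutations of $\Omega$ act on $M$ by permuting the basis. The group $\SL_\infty(\Z)$ is a subgroup of $\Aut(M)$, acting by matrices on $v_1,v_2,\dots$ and fixing the other basis vectors. In this section only, $x,s,t$ denote the following elements of $\Aut(M)$: we put $x=e_{12}$, and we let $s$ and $t$ be the permutations
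\begin{align*}
s&:\quad \cdots\mapsto r_2\mapsto r_1\mapsto 3\mapsto 4\mapsto 5\mapsto\cdots &&\text{(fixing every integer $n\leq 2$)},\\
t&:\quad n\mapsto n+1\quad\text{for all }n\in\Z &&\text{(fixing every $r_k$)}.
\end{align*}

\begin{lemma}\label{model}
(a) These elements satisfy $a_i=\sigma_i$ for all $i\geq1$, as well as the relations \eqref{R1}, \eqref{R2} and \eqref{R3}.

(b) Each of the pairs $x,s$ and $x,u$ is a basis of a subgroup isomorphic to $\Z^2$.
\end{lemma}

\begin{proof}
(a) The permutation $tst^{-1}$ is $\cdots\mapsto r_2\mapsto r_1\mapsto 4\mapsto 5\mapsto\cdots$, which equals $\sigma_3s$. Thus $a_3=\sigma_3$, and conjugating by powers of $t$ gives $a_i=\sigma_i$. Now~\eqref{R1} holds because $s$ sends $3,4$ to $4,5$, and~\eqref{R2} holds because $s$ and $\sigma_3$ fix $1$ and $2$. Each word $x_{ij}$ evaluates to $e_{ij}$, which gives~\eqref{R3}.

(b) Both $s$ and $u=\sigma_2\sigma_1t$ fix $1$ and $2$, and send $n$ to $n+1$ for $n\geq 3$. So they have infinite order, act trivially on $\Z v_1\oplus\Z v_2$, and preserve the span of the other basis vectors. The element $x$ has infinite order, preserves the first of these two summands and acts trivially on the second.
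\end{proof}

The next lemma supplies the remaining generators $y$ and $z$.

\begin{lemma}\label{braid}
Let $g,h$ be a basis of a subgroup isomorphic to $\Z^2$ in a group $G$. Then $G$ is a subgroup of a group containing an element $c$ with $gcg=cgc$ and $hch=chc$.
\end{lemma}

\begin{proof}
In $\SL_3(\Z)$ put $A=e_{12}$, $B=e_{23}^{-1}Ae_{23}=e_{12}e_{13}$ and $c=e_{21}^{-1}$. Then $AcA=cAc$, both sides being $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\oplus(1)$. Since $e_{23}$ commutes with $c$, conjugation gives $BcB=cBc$. The matrices $A,B$ are a basis of $\langle e_{12},e_{13}\rangle\cong\Z^2$, so we can form the amalgamated product $G*_{\Z^2}\SL_3(\Z)$ with $g=A$ and $h=B$. It contains $G$ by the normal form theorem~\cite[Theorem IV.2.6]{LS}.
\end{proof}

\section{Proofs of the theorem and its corollary}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{model}(b) we can apply Lemma~\ref{braid} twice, first to the pair $x,s$ in $\Aut(M)$ and then to the pair $x,u$ in the resulting group. This gives a group $L\geq\Aut(M)$ with elements $y,z$ satisfying~\eqref{R4}. By Lemma~\ref{model}(a) the other relations hold too, so there is a homomorphism $\rho:\Gamma\to L$ sending each generator to the element of the same name. Since $\rho(a_i)=\sigma_i$, we have $\rho\psi(\pi)=\pi$ for all $\pi\in\Sym_\infty$, and hence
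\[
\rho\phi(e_{\pi(1)\pi(2)})={}^{\pi}e_{12}=e_{\pi(1)\pi(2)}.
\]
Thus $\rho\phi$ is the inclusion of $\SL_\infty(\Z)$ in $L$, and $\phi$ is injective.

Now pass to the quotient of $\Gamma$ by the normal closure of $x=\phi(e_{12})$. If $gcg=cgc$ and one of $g,c$ is trivial, then so is the other. Hence~\eqref{R4} gives $y=z=1$, and then $s=u=1$. From $s=1$ we get $a_i=1$ for all $i$, so $t=u=1$. The quotient is therefore trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{manifolds}]
Let $\Gamma$ act on a contractible manifold of dimension $d$, and choose $n\geq 3$ with $n>d$. By~\cite[Corollary 1.3]{BV}, every action of $\SL_n(\Z)$ by homeomorphisms on such a manifold is trivial. So $\phi(e_{12})$ acts trivially, and its normal closure is $\Gamma$.
\end{proof}

\begin{rem}
The generators $x,s,t$ and the twelve relations \eqref{R1}--\eqref{R3} already define a group containing $\SL_\infty(\Z)$, by the same proof and without amalgams. That group maps onto $\Z^2$, with $x$ sent to $0$ and $s,t$ sent to a basis. The only purpose of $y$, $z$ and~\eqref{R4} is to bring the two shifts into the normal closure of $x$.
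\end{rem}

\begin{thebibliography}{99}

\bibitem{ABJLMS}
G.~Arzhantseva, M.~R.~Bridson, T.~Januszkiewicz, I.~J.~Leary, A.~Minasyan and J.~\'Swi\c{a}tkowski, \emph{Infinite groups with fixed point properties}, Geom. Topol. \textbf{13} (2009), 1229--1263.

\bibitem{BV}
M.~R.~Bridson and K.~Vogtmann, \emph{Actions of automorphism groups of free groups on homology spheres and acyclic manifolds}, Comment. Math. Helv. \textbf{86} (2011), 73--90.

\bibitem{CK}
I.~Chatterji and M.~Kassabov, \emph{New examples of finitely presented groups with strong fixed point properties}, arXiv:0809.3719.

\bibitem{CK2}
I.~Chatterji and M.~Kassabov, \emph{Examples of finitely presented groups with strong fixed point properties and property (T)}, arXiv:2601.22907.

\bibitem{HKUW}
T.~Hill, S.~Kwak, B.~Udall and J.~West, \emph{Asymptotically rigid mapping class groups of infinite graphs}, arXiv:2508.21264.

\bibitem{Ho}
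C.~H.~Houghton, \emph{The first cohomology of a group with permutation module coefficients}, Arch. Math. \textbf{31} (1978), 254--258.

\bibitem{Jo}
D.~L.~Johnson, \emph{Embedding some recursively presented groups}, in: Groups St Andrews 1997 in Bath, II, Cambridge University Press, 1999.

\bibitem{KM}
S.~Krsti\'c and J.~McCool, \emph{Presenting $\mathrm{GL}_n(k\langle T\rangle)$}, J. Pure Appl. Algebra \textbf{141} (1999), 175--183.

\bibitem{Lee}
S.~R.~Lee, \emph{Geometry of Houghton's groups}, arXiv:1212.0257.

\bibitem{LS}
R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{Mi}
J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, Princeton University Press, 1971.

\bibitem{Mo}
E.~H.~Moore, \emph{Concerning the abstract groups of order $k!$ and $\frac12k!$ holohedrically isomorphic with the symmetric and the alternating substitution-groups on $k$ letters}, Proc. London Math. Soc. \textbf{28} (1897), 357--366.

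\bibitem{Ra}
M.~O.~Rabin, \emph{Recursive unsolvability of group theoretic problems}, Ann. of Math. \textbf{67} (1958), 172--194.

\end{thebibliography}

\end{document}
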